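\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheoremstyle{numfirst}{8pt}{8pt}{\itshape}{}{\bfseries}{.}{ }{(\thmnumber{#2}) \thmname{#1}}
\newtheoremstyle{numrmk}{8pt}{8pt}{}{}{\itshape}{.}{ }{(\thmnumber{#2}) \thmname{#1}}
\theoremstyle{numfirst}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lm}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{numrmk}
\newtheorem{rmk}[subsubsection]{Remark}
\theoremstyle{plain}
\newtheorem*{thm-no-num}{Theorem}
\newtheorem*{cor-no-num}{Corollary}
\newcommand{\mypar}{\par\medskip\noindent\refstepcounter{subsubsection}\textbf{(\thesubsubsection)}\space}
\newcommand{\parref}[1]{(\ref{#1})}

\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\U}{\mathcal U}
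\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\nil}{\mathfrak n}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Picard group of moduli of smooth curves over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Picard group of the moduli stack of smooth $n$-pointed curves of genus $g\geq 3$, and of its partial compactifications by boundary strata, over an arbitrary base scheme. For $g\geq 4$ it is generated by the tautological classes and the line bundles on the base. For $\M_3$ over an affine base, this holds if and only if the base is reduced. The proof rests on vanishing theorems for one-forms and for $H^1(\OO)$, valid in every characteristic.
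\end{abstract}
\maketitle

\section*{Introduction}
The study of line bundles on moduli stacks began with Mumford's computation for elliptic curves \cite{Mum}. Fulton and Olsson \cite{FO} later took up that computation over a general base scheme. They found that the expected answer can fail when the base is not reduced.

For $g\geq 3$, the group $\Pic(\M_g)$ over the complex numbers is freely generated by the Hodge class $\lambda$, by Harer \cite{Har} and Arbarello--Cornalba \cite{AC87}. In positive characteristic, Moriwaki \cite{Mor} proved this with rational coefficients, and Di Lorenzo \cite{DiL} proved it integrally for $3\leq g\leq 5$. Fringuelli and Viviani \cite{FV} then computed the Picard group of the \emph{proper} stack $\Mb_{g,n}$ over a scheme $S$, assuming that $2$ is invertible on $S$ or that $g\leq 5$. Under the same assumption they deduced the Picard group of $\M_{g,n}$ over a field.

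That deduction extends line bundles across the boundary, which is possible over a regular base. Over a singular or non-reduced base there is no reason for a line bundle on $\M_{g,n}$ to extend, so the proper stack does not give the answer. In this paper we treat the open stack over every base, and we find that non-extendable line bundles exist in genus three and in no higher genus.

A \emph{partial compactification} of $\M_{g,n}$ will be a non-empty open substack $\U\subset\Mb_{g,n}$, defined over $\ZZ$, which is a union of strata of the stratification by dual graphs. Examples are $\M_{g,n}$ itself, the stacks of curves with rational tails or of compact type, and $\Mb_{g,n}$. Let $\Lambda(\U)$ be the free abelian group on $\lambda,\psi_1,\dots,\psi_n$ and the boundary divisors that meet $\U$. We call $\U$ \emph{exceptional} if $g=3$ and every curve in $\U$ has a smooth component of genus three, that is, if $\U$ is contained in the locus of curves with rational tails.

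\begin{thm-no-num}
Let $g\geq 3$ and $n\geq 0$, let $\U$ be a partial compactification of $\M_{g,n}$, and let $S$ be any scheme. Consider the natural homomorphism
\[\Phi_S:\Pic(S)\times H^0(S,\Lambda(\U))\longrightarrow\Pic(\U_S).\]
\begin{enumerate}
\item If $\U$ is not exceptional, or if $S$ is reduced, then $\Phi_S$ is an isomorphism. In particular, for every $g\geq 4$ and every connected scheme $S$,
\[\Pic(\M_{g,S})=\Pic(S)\times\ZZ\lambda .\]
\item If $\U$ is exceptional and $S=\Spec A$, then $\Phi_S$ is split injective and its cokernel $N(A)$ depends only on $A$. It vanishes if and only if $A$ is reduced. If $A$ is a $\QQ$-algebra, $N(A)$ is a direct sum of countably infinitely many copies of the nilradical of $A$.
\end{enumerate}
\end{thm-no-num}

No characteristic is excluded. The bound $g\geq 3$ is needed even for reduced bases (Remark \ref{rmk:low}). The main step is the following statement, which has no restriction on the characteristic either.

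\begin{thm-no-num}
Let $g\geq 3$, let $\U$ be a partial compactification of $\M_{g,n}$, and let $k$ be a field. Then $H^0(\U_k,\OO)=k$ and $H^0(\U_k,\Omega^1)=0$. The space $H^1(\U_k,\OO)$ is zero if $\U$ is not exceptional, and infinite-dimensional otherwise.
\end{thm-no-num}

Over the complex numbers and for $g\geq 5$, the absence of one-forms on $\M_{g,n}$ is due to Favale, Pirola and Torelli \cite{FPT}, who also argue by bounding poles along the boundary. The vanishing theorem has consequences in higher rank.

\begin{cor-no-num}
Let $g\geq 3$ and let $k$ be algebraically closed. A torsor over $\U_k$ under a group scheme $G$ of finite type over $k$ is trivial in each of the following cases:
\begin{enumerate}
\item $G$ is infinitesimal.
\item $G$ is unipotent and $\U$ is not exceptional.
\item $G$ is finite and $\U=\Mb_{g,n}$.
\end{enumerate}
\end{cor-no-num}

We borrow three ideas from earlier work. These are the induction through the boundary of \cite{AC98}, Pandharipande's use of powers of $\psi$ to test effectivity \cite{Pan}, and the Frobenius argument for vanishing on fibred surfaces found in \cite{Szp}.

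Our results have two limitations. We use the theorems of \cite{FV} recalled in \parref{par:FV}, so the proof still depends on Harer's topological work. Moreover, for a general ring $A$ we identify $N(A)$ with a cohomology group, but we do not give generators for it.

\subsection*{Structure of the paper}
In Section \ref{sec:stable} we show that $\Mb_{g,n}$ carries no one-forms (Proposition \ref{prop:forms bar}), which settles the case of a field. In Section \ref{sec:open} we pass to the open stacks and prove the vanishing theorem (Theorems \ref{thm:forms}, \ref{thm:H1} and \ref{thm:H1 three}). In Section \ref{sec:pic} we deduce the main theorem (Theorems \ref{thm:main} and \ref{thm:three}) and the statement on torsors (Corollary \ref{cor:torsors}).

\section{One-forms and line bundles on moduli of stable curves}\label{sec:stable}
In this section we collect the known results that we need, and we compute the Picard group over a field. Here and in Section \ref{sec:open} we work over an algebraically closed field $k$ of characteristic $p\geq 0$, which we omit from the notation. The cohomological statements pass to any field by flat base change.

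\subsection{The stack $\Mb_{g,n}$}
\mypar\label{par:facts}
For $2g-2+n>0$, the stack $\Mb_{g,n}$ is a smooth and proper Deligne--Mumford stack over $\ZZ$, with geometrically irreducible fibres. Its boundary $\Delta$ is a relative normal crossing divisor \cite{DM,Knu}. Let $\pi:\Mb_{g,n+1}\to\Mb_{g,n}$ be the universal curve, with sections $\sigma_i$, and set $\Sigma=\sum\sigma_i$, $\EE=\pi_*\omega_\pi$ and $\lambda=\det\EE$. The following facts hold in every characteristic.
\begin{itemize}
\item[(a)] On $\Mb_{g,n+1}$ we have $\psi_{n+1}=\omega_\pi(\Sigma)$, $\psi_i=(\pi^*\psi_i)(\sigma_i)$ for $i\leq n$, $\Delta=\pi^*\Delta+\Sigma$ and $\Delta_\irr=\pi^*\Delta_\irr$. The normal bundle of a clutching morphism is the sum over the nodes of the line bundles $\psi_\bullet^{-1}\otimes\psi_\circ^{-1}$, where $\bullet$ and $\circ$ are the two branches \cite{Knu}.
\item[(b)] The Kodaira--Spencer map identifies $\Omega^1(\log\Delta)$ with $\pi_*(\omega_\pi^{2}(\Sigma))$.
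\item[(c)] The line bundles $\psi_i$ are nef. If $X\to B$ is a non-isotrivial family of smooth curves of genus at least two over a smooth projective curve, then $\omega_{X/B}$ is ample \cite{Szp,Kee}.
\item[(d)] For $n\geq 1$ we have $\int_{\Mb_{g,n}}\psi_n^{3g-3+n}=1/(24^g g!)$. Over $\mathbb C$ this follows from the case $n=1$ \cite{FP} and the string equation, and intersection numbers are preserved by specialization.
\item[(e)] For $g\geq 3$, the images of the non-constant morphisms from smooth projective curves to $\M_g$ are dense. Indeed, the Torelli map extends to a morphism from $\Mb_g$ to the minimal compactification of $\mathcal A_g$ \cite[V.2]{FC}. Its image has dimension $3g-3$ and the image of $\Delta$ has dimension at most $3g-5$, so one can take linear sections.
\end{itemize}

\mypar\label{par:FV}
We use two results of Fringuelli and Viviani \cite{FV}, which hold in every characteristic and are stated in the introduction of that paper. Let $g\geq 3$.
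\begin{itemize}
\item[(a)] The stack $\Mb_{g,n}$ has no non-trivial connected finite \'etale covers.
\item[(b)] We have $\Pic(\Mb_{g,n})=\Lambda(\Mb_{g,n})\oplus T$, where $T$ is a finite $p$-group, trivial if $p=0$.
\end{itemize}

\mypar\label{par:semicont}
All our stacks are quasi-compact and separated, so quasi-coherent cohomology is computed by the \v Cech complex of an affine \'etale cover. It therefore commutes with filtered colimits and flat base change, and satisfies the K\"unneth formula over a field.

If $V$ is a vector bundle on $\Mb_{g,n}$ defined over $\ZZ$, then $H^i(\Mb_{g,n,\ZZ},V)$ is finitely generated \cite{Ols}, and its reduction modulo a prime $\ell$ injects into $H^i(\Mb_{g,n,\FF_\ell},V)$. Hence
\[\dim H^i(\Mb_{g,n,\QQ},V)\leq\dim H^i(\Mb_{g,n,\FF_\ell},V).\]

\subsection{The Picard group over a field}

\begin{prop}\label{prop:forms bar}
For all $g,n$ with $2g-2+n>0$ we have $H^0(\Mb_{g,n},\Omega^1)=0$.
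\end{prop}
\begin{proof}
We argue by induction on $g$. The case $g=0$ holds because $\Mb_{0,n}$ is a smooth projective rational variety.

Let $g\geq 1$ and let $\alpha$ be a non-zero one-form. By induction its pullback to $\Mb_{g-1,n+2}$ vanishes. Choose \'etale coordinates $t,x_j$ at a general point of $\Delta_\irr=\{t=0\}$, and write $\alpha=a\,dt+\sum b_j\,dx_j$. Then $t$ divides every $b_j$, and $a\,dt=ta\,(dt/t)$. So $\alpha$ is a section of $\Omega^1(\log\Delta)(-\Delta_\irr)$.

By \parref{par:facts}(a) and (b), the class $2\psi-\Delta_\irr$ is then effective on $\Mb_{g,n+1}$, where $\psi=\psi_{n+1}$. This stack has dimension $d=3g-2+n$, and $\Mb_{g-1,n+3}\to\Delta_\irr$ has degree two. By \parref{par:facts}(d),
\[(2\psi-\Delta_\irr)\cdot\psi^{d-1}=\frac{2}{24^gg!}-\frac{1}{2\cdot 24^{g-1}(g-1)!}=\frac{2-12g}{24^gg!}<0 .\]
This is impossible, because $\psi$ is nef.
\end{proof}

\begin{cor}\label{cor:field}
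Let $g\geq 3$. Then $H^1(\Mb_{g,n},\OO)=0$, and $\Pic(\U)=\Lambda(\U)$ for every partial compactification $\U$ of $\M_{g,n}$.
\end{cor}
\begin{proof}
Suppose first that $p>0$. The sheaf $\OO/\OO^p$ embeds in $\Omega^1$ via $d$, so it has no global sections on $\Mb_{g,n}$. Hence Frobenius acts injectively on the finite-dimensional space $H^1(\Mb_{g,n},\OO)$, which is therefore spanned by fixed vectors. By the Artin--Schreier sequence these come from $\ZZ/p$-torsors, so they vanish by \parref{par:FV}(a). The case $p=0$ follows from \parref{par:semicont}.

Similarly $\GG_m/\GG_m^p$ embeds in $\Omega^1$ via $d\log$. The exact sequence of \'etale sheaves $1\to\GG_m\xrightarrow{p}\GG_m\to\GG_m/\GG_m^p\to 1$ then shows that $\Pic(\Mb_{g,n})$ has no $p$-torsion. So $T=0$ in \parref{par:FV}(b). Finally, since $\Mb_{g,n}$ is smooth, $\Pic(\U)$ is the quotient of $\Pic(\Mb_{g,n})$ by the boundary divisors that do not meet $\U$.
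\end{proof}

\section{Cohomology of moduli of smooth curves and of its partial compactifications}\label{sec:open}
In this section we prove the vanishing theorem of the introduction. We first control poles along the boundary, then we remove the marked points, and finally we study $H^1(\M_g,\OO)$. Throughout, $g\geq 3$ and $\U$ is a partial compactification of $\M_{g,n}$.

\subsection{Poles along the boundary}

\begin{lm}\label{lm:poles}
Let $X$ be a smooth Deligne--Mumford stack of finite type, $D\subset X$ a reduced divisor, and $D^\circ$ the smooth locus of $D$, with normal bundle $N$. Let $V$ be a vector bundle on $X$ such that $H^0(D^\circ,V\otimes N^m)=0$ for all $m\geq 1$. Then $H^i(X,V)\to H^i(X\setminus D,V)$ is bijective for $i=0$ and injective for $i=1$.
\end{lm}
\begin{proof}
The inclusion $j$ of $X\setminus D$ is affine, so it suffices to show that $j_*j^*V/V$ has no global sections. As $X$ is smooth, a non-zero section is non-zero at the generic point of some component of $D$. If its pole there has order $m$, its leading coefficient is a non-zero section of $V\otimes N^m$ on the corresponding component of $D^\circ$.
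\end{proof}

\mypar
Let $C$ be a smooth projective curve of genus at least two, and let $\Conf_r(C)\subset C^r$ be the complement of the diagonals. For $a\in\ZZ^r$ set $K^a=\bigotimes\pr_i^*\omega_C^{a_i}$ and $|a|=\sum a_i$.

\begin{lm}\label{lm:conf}
\leavevmode
\begin{enumerate}
\item If $|a|\leq 0$, then $H^i(C^r,K^a)\to H^i(\Conf_r(C),K^a)$ is bijective for $i=0$ and injective for $i=1$. In particular $H^0(\Conf_r(C),K^a)=0$ if moreover $a\neq 0$.
\item Every section of $\pr_1^*\omega_C$ on $\Conf_r(C)$ is pulled back from $C$.
\end{enumerate}
\end{lm}
\begin{proof}
The locus where $x_i=x_j$ is the only coincidence is $\Conf_{r-1}(C)$. On it, the twist of $K^a$ by the $m$-th power of the normal bundle is $K^{a'}$, where $a'$ is obtained by replacing the pair $a_i,a_j$ with $a_i+a_j-m$. As $|a'|=|a|-m$, the first claim of (1) follows from Lemma \ref{lm:poles} by induction on $r$. The second follows because some $a_i$ is negative.

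For (2), take $a=(1,0,\dots,0)$ and a section with a pole of order $m\geq 1$ along $x_i=x_j$. Applying (1) to its leading coefficient gives $a'=0$, so $m=1$ and $1\in\{i,j\}$. Hence, as a function of $x_j$ for $j\neq 1$, the section has at most one pole, which is simple. It is constant in $x_j$ because $C$ is not rational.
\end{proof}

\begin{lm}\label{lm:extension}
Let $V$ be one of the bundles $\OO(m\Delta)$ with $m\geq 0$, $\lambda^j$ with $j\in\ZZ$, or $\EE^\vee$. If $n=0$ we also allow $V=\Omega^1(\log\Delta)$. Then $H^i(\U,V)\to H^i(\M_{g,n},V)$ is bijective for $i=0$ and injective for $i=1$.
\end{lm}
\begin{proof}
We check the hypothesis of Lemma \ref{lm:poles}. Each component of the smooth locus of $\Delta\cap\U$ has a finite \'etale cover $D$, which is either $\M_{g-1,n+2}$ or a product $\M_{h,r}\times\M_{g-h,s}$ with $h\geq 2$. Fix the underlying curve $C$ of genus $g-1$, respectively $h$, and in the second case fix a point of the other factor. Moving the marked points of $C$ gives a morphism $Y=\Conf_r(C)\to D$, with $r=n+2$ in the first case. The images of these morphisms cover $D$, so it suffices to show that $H^0(Y,V\otimes N^e)=0$ for $e\geq 1$.

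We have $N|_Y=K^a$, with $|a|=-2$ in the first case and $|a|=-1$ in the second. Also $\OO(\Delta)|_Y=N|_Y$. The bundle $\EE|_Y$ is an extension of trivial bundles, by the residue at the node. So Lemma \ref{lm:conf}(1) settles every case but the last.

Let $n=0$ and $V=\Omega^1(\log\Delta)$. Then $V|_D$ is an extension of $\OO$ by $\Omega^1_D$, and $\Omega^1_D|_Y$ is an extension of $\Omega^1_Y=\bigoplus\pr_i^*\omega_C$ by a trivial bundle. Lemma \ref{lm:conf}(1) applies to all the graded pieces of $V\otimes N^e$, except when the node is separating and $e=1$. In that case $Y=C$ and $N|_Y=\omega_C^{-1}$. A non-zero section of $V\otimes N$ would then split the sequence
\[0\to H^0(C,\omega_C^2)\otimes\OO_C\to\Omega^1_{\M_{h,1}}|_C\to\omega_C\to 0 .\]
The class of this extension is the Kodaira--Spencer map of the universal family at $C$, which is not zero.
\end{proof}

\mypar\label{par:push}
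Let $q:\M_{g,n}\to\M_g$ be the forgetful morphism. It is smooth and surjective, with fibres $\Conf_n(C)$. Applying Lemma \ref{lm:conf} to the geometric generic fibre, we get
\[q_*\OO=\OO,\qquad q_*\psi_i=\EE,\qquad q_*\Big(\bigotimes\psi_i^{-a_i}\Big)=0\quad\text{if all $a_i\geq 0$ and $a\neq0$.}\]
For the first two equalities we also use that a rational section is regular if its pullback along a smooth surjective morphism is regular.

\begin{thm}\label{thm:forms}
We have $H^0(\U,\OO)=k$ and $H^0(\U,\Omega^1)=0$.
\end{thm}
\begin{proof}
Lemma \ref{lm:extension}, applied to $\U$ and to $\Mb_{g,n}$, gives the first claim. For the second we may assume $\U=\M_{g,n}$.

Let $n=0$. By Lemma \ref{lm:extension}, a one-form $\alpha$ on $\M_g$ has logarithmic poles on $\Mb_g$. Its residue along the component $\Delta_i$, where $0\leq i\leq g/2$ and $\Delta_0=\Delta_\irr$, is a constant $c_i$. The residue sequence gives $\sum c_i\,c_1(\OO(\Delta_i))=0$ in $H^1(\Mb_g,\Omega^1)$. Hence $\sum c_i\deg(\Delta_i)=0$ in $k$ for every morphism $\PP^1\to\Mb_g$.

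We construct such morphisms from the universal curve over $\Mb_{0,4}=\PP^1$, which has three singular fibres and four sections of self-intersection $-1$.
\begin{itemize}
\item Glue the four sections to a fixed smooth $4$-pointed curve of genus $g-3$. Then $\deg\Delta_0=3-4=-1$ and the other degrees are zero.
\item For $1\leq i\leq g/2$, glue one section to a fixed smooth $1$-pointed curve of genus $i$, and the other three to a fixed smooth $3$-pointed curve of genus $g-i-2$. Then $\deg\Delta_i=-1$, $\deg\Delta_0=3-3=0$, and the other degrees are zero.
\end{itemize}
So every $c_i$ vanishes, and $\alpha=0$ by Proposition \ref{prop:forms bar}.

It follows that $H^0(\M_g,\EE)=0$, because the square of a section of $\EE$ is a section of $\pi_*\omega_\pi^2=\Omega^1$. For $n>0$ we conclude from \parref{par:push} and the exact sequence $0\to q^*\Omega^1_{\M_g}\to\Omega^1_{\M_{g,n}}\to\bigoplus\psi_i\to 0$.
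\end{proof}

\subsection{Forgetting the marked points}

\begin{lm}\label{lm:surface}
Let $X\to B$ be a family of smooth curves of genus $h\geq 2$ over a smooth projective curve. If $L$ is an ample line bundle on $X$ of degree at least $2h-2$ on the fibres, then $H^1(X,L^{-1})=0$.
\end{lm}
\begin{proof}
For $p=0$ this is Kodaira vanishing. Let $p>0$ and let $F$ be the absolute Frobenius. On a fibre $C$, the bundle $\Omega^1_X$ is an extension of $\omega_C$ by $\OO_C$. Comparing degrees, we get $H^0(X,\Omega^1_X\otimes L^{-pj})=0$ for $j\geq 1$. Tensor the exact sequence $0\to\OO\to F_*\OO\to F_*\Omega^1_X$ with $L^{-j}$: we find that $H^1(X,L^{-j})$ injects into $H^1(X,L^{-pj})$. On the other hand $H^1(X,L^{-p^e})=0$ for $e\gg0$, by Serre duality and Serre vanishing.
\end{proof}

\begin{prop}\label{prop:Va}
For $a\geq 0$, the vector bundle $V_a=R^1\pi_*\omega_\pi^{-a}$ on $\M_g$ has no non-zero global sections.
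\end{prop}
\begin{proof}
The formation of $V_a$ commutes with base change. Let $a\geq 1$, and let $X\to B$ be a non-isotrivial family of smooth curves of genus $g$ over a smooth projective curve. Then $H^0(B,V_a)=H^1(X,\omega_{X/B}^{-a})=0$, by \parref{par:facts}(c) and Lemma \ref{lm:surface}. We conclude by \parref{par:facts}(e).

For $a=0$, Lemma \ref{lm:extension} shows that $H^0(\M_g,V_0)$ is equal to the finite-dimensional space $H=H^0(\Mb_g,\EE^\vee)$. By \parref{par:semicont} we may assume $p>0$. Frobenius induces a $p$-linear endomorphism $F$ of $\EE^\vee=R^1\pi_*\OO$. It is bijective on the fibre at a stable curve whose components are all rational, hence on the general fibre. So $F$ is injective on $H$, and therefore bijective on $H$.

On the other hand, $F$ vanishes on the fibre at a chain $x$ of $g$ supersingular elliptic curves. Thus, on an \'etale chart at $x$, we have $F(\EE^\vee)\subset\mathfrak m_x\EE^\vee$, and so $F^{e+1}(\EE^\vee)\subset\mathfrak m_x^{p^e}\EE^\vee$. Every element of $H$ therefore vanishes to infinite order at $x$, and $H=0$.
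\end{proof}

\begin{prop}\label{prop:forget}
The map $q^*:H^i(\M_g,\OO)\to H^i(\M_{g,n},\OO)$ is bijective for $i\leq 1$ and injective for $i=2$.
\end{prop}
\begin{proof}
By the Leray spectral sequence and \parref{par:push}, it suffices to show that $R^1q_*\OO$ has no global sections. We prove this for $R^1q_*L$, where $L=\bigotimes\psi_i^{-a_i}$ with all $a_i\geq 0$, by induction on $n$. The case $n=0$ is trivial.

Let $q':\M_{g,n-1}\to\M_g$ be the forgetful morphism, let $\pi:\mathcal C\to\M_{g,n-1}$ be the universal curve, and set $\rho=q'\pi$. The inclusion $j:\M_{g,n}=\mathcal C\setminus\Sigma\to\mathcal C$ is affine. The bundle $L$ is the restriction of $\overline L=\pi^*L'\otimes\omega_\pi^{-a_n}$, where $L'=\bigotimes_{i<n}\psi_i^{-a_i}$.

The quotient $Q=j_*L/\overline L$ is an increasing union of successive extensions of the sheaves $\sigma_{i*}(L'\otimes\psi_i^{-a_n-m})$ with $m\geq 1$. For each of these sheaves, $\rho_*$ vanishes by \parref{par:push}, and $R^1\rho_*$ has no global sections by induction. Both properties pass to extensions and filtered colimits, hence to $Q$. We obtain exact sequences
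\begin{gather*}
0\to R^1\rho_*\overline L\to R^1q_*L\to R^1\rho_*Q,\\
0\to R^1q'_*(\pi_*\overline L)\to R^1\rho_*\overline L\to(q'_*L')\otimes V_{a_n}.
\end{gather*}
Here $\pi_*\overline L$ is $L'$ or $0$, and $q'_*L'$ is $\OO$ or $0$. By induction and Proposition \ref{prop:Va}, the outer terms of the second sequence have no global sections. The first sequence then gives the claim.
\end{proof}

\subsection{Genus at least four}
\mypar\label{par:N}
On $\Mb_{h,b}$ set $\NN=\OO(\Delta)\otimes\bigotimes_{i=1}^b\psi_i^{-1}$. By \parref{par:facts}(a), the pullback of $\OO(\Delta)$ along a clutching morphism $\prod_v\Mb_{h_v,b_v}\to\Mb_g$ is the exterior product of the bundles $\NN$ of the factors. For the universal curve $\pi:\Mb_{h,b}\to\Mb_{h,b-1}$, the same formulas give
\[\NN=\pi^*\NN\otimes\omega_\pi(\Sigma)^{-1}.\]

\begin{lm}\label{lm:N}
Let $m\geq 1$.
\begin{enumerate}
\item If $b\geq 1$ and $2h-2+b\geq 2$, then $H^0(\Mb_{h,b},\NN^m)=0$.
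\item If $b=1$ and $h\geq 3$, or if $b=2$ and $h\geq 2$, then $H^1(\Mb_{h,b},\NN^m)=0$.
\end{enumerate}
\end{lm}
\begin{proof}
In all these cases $\pi:\Mb_{h,b}\to\Mb_{h,b-1}$ is defined, and $\NN^{-1}$ is ample on its fibres. So $\pi_*\NN^m=0$, which gives (1). Moreover $R^1\pi_*\NN^m$ is a vector bundle whose formation commutes with base change, and $H^1(\Mb_{h,b},\NN^m)$ is its space of global sections.

If $b=1$, this bundle restricts to $V_m$ on $\M_h$, and Proposition \ref{prop:Va} applies. If $b=2$, restrict it to the fibre $C$ of $\Mb_{h,1}\to\Mb_h$ over a smooth curve. Over $C$ the universal curve is $C\times C$, and $\NN^{-1}$ restricts to $L=K^{(1,1)}(D)$, where $D$ is the diagonal. Since $K^{(1,1)}$ is ample and $L\cdot D=2h-2>0$, the Nakai--Moishezon criterion shows that $L$ is ample. By Lemma \ref{lm:surface} we get $H^0(C,R^1\pi_*\NN^m)=H^1(C\times C,L^{-m})=0$. The curves $C$ cover $\M_{h,1}$, so we are done.
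\end{proof}

\begin{prop}\label{prop:boundary}
Let $\Delta$ be the boundary of $\Mb_g$ and let $m\geq 1$. If $g\geq 4$, then $H^1(\Delta,\OO(m\Delta))=0$. If $g=3$, this group injects by pullback into $H^1(\Mb_{1,1}\times\Mb_{2,1},\NN^m\boxtimes\NN^m)$.
\end{prop}
\begin{proof}
For $r=1,2$, let $\Delta^{(r)}$ be the stack of stable curves with an ordered $r$-tuple of distinct nodes, and let $\nu_r:\Delta^{(r)}\to\Delta$ be the natural finite morphism. Since $\Delta$ has normal crossings, there is an exact sequence
\[0\to\OO_\Delta\to\nu_{1*}\OO\to\nu_{2*}\OO ,\]
whose last map is the difference of the two restrictions. Each component of $\Delta^{(r)}$ has a finite \'etale cover by the product $\prod_v\Mb_{h_v,b_v}$ attached to a stable graph with $r$ edges.

If $r=2$, the graph has at most three vertices and $\sum_v(2h_v-2+b_v)=2g-2\geq 4$. So Lemma \ref{lm:N}(1) applies to some vertex, and $H^0(\Delta^{(2)},\OO(m\Delta))=0$. It follows that $H^1(\Delta,\OO(m\Delta))$ injects into $H^1(\Delta^{(1)},\OO(m\Delta))$.

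If $r=1$, the cover is $\Mb_{g-1,2}$ or $\Mb_{g-h,1}\times\Mb_{h,1}$ with $h\geq g-h$, and it is Galois of degree at most two. By Lemma \ref{lm:N} and the K\"unneth formula, both $H^0$ and $H^1$ of $\OO(m\Delta)$ vanish on the cover in the first case, when $h\geq 3$, and when $h=g-h=2$. By the Hochschild--Serre spectral sequence they vanish on the component as well. The only case left is $g=3$ and $h=2$, where the cover is an isomorphism.
\end{proof}

\begin{thm}\label{thm:H1}
If $g\geq 4$, then $H^1(\U,\OO)=0$.
\end{thm}
\begin{proof}
By Lemma \ref{lm:extension} and Proposition \ref{prop:forget}, the group $H^1(\U,\OO)$ injects into
\[H^1(\M_g,\OO)=\varinjlim_m H^1(\Mb_g,\OO(m\Delta)).\]
The term $m=0$ vanishes by Corollary \ref{cor:field}. The transition maps are surjective by Proposition \ref{prop:boundary}.
\end{proof}

\subsection{Genus three case}

\begin{thm}\label{thm:H1 three}
Let $g=3$.
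\begin{enumerate}
\item If $\U$ is not exceptional, then $H^1(\U,\OO)=0$.
\item If $\U$ is exceptional, then the pullback $H^i(\M_3,\OO)\to H^i(\U,\OO)$ is bijective for $i\leq 1$ and injective for $i=2$.
\item The space $H^1(\M_3,\OO)$ has countably infinite dimension.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Some curve in $\U$ has a node that is either non-separating or separates it into parts of genus one and two. Being open, $\U$ contains the stratum $D$ obtained by smoothing all the other nodes. By Lemma \ref{lm:extension}, $H^1(\U,\OO)$ injects into $H^1(\M_{3,n}\cup D,\OO)$. So we may assume $\U=\M_{3,n}\cup D$.

\emph{Separating case.} Here $D=\M_{1,s}\times\M_{2,r}$. Suppose that $\eta\in H^1(\U,\OO)$ is not zero. By Lemma \ref{lm:extension} and Proposition \ref{prop:forget}, its restriction to $\M_{3,n}$ is $q^*\zeta$ for a non-zero $\zeta\in H^1(\M_3,\OO)$. Let $m$ be minimal such that $\zeta$ comes from a class $\zeta_m\in H^1(\Mb_3,\OO(m\Delta))$. Then $m\geq 1$ by Corollary \ref{cor:field}, and the restriction of $\zeta_m$ to $\Delta$ is not zero.

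By Proposition \ref{prop:boundary}, the pullback of $\zeta_m$ to $\Mb_{1,1}\times\Mb_{2,1}$ is not zero. As in the proof of Lemma \ref{lm:N}, this pullback is a section of a vector bundle on $\Mb_{1,1}\times\Mb_2$. Hence there are a smooth elliptic curve $E$ and a smooth curve $C$ of genus two such that $\zeta_m$ restricts on $\{E\}\times C$ to a non-zero class $z\in H^1(C,\omega_C^{-m})$.

The forgetful morphism $\bar q:\U\to\Mb_3$ satisfies $\bar q^*\Delta=D$. The class $\bar q^*\zeta_m$ and the image of $\eta$ in $H^1(\U,\OO(mD))$ agree on $\M_{3,n}$, so they are equal by Lemma \ref{lm:extension}. Thus $\bar q^*\zeta_m$ restricts to zero in $H^1(D,\OO(mD))$.

Now restrict further to $\{e\}\times\Conf_r(C)$, where $e\in\M_{1,s}$ lies over $E$ and the first marking of $C$ is the node. We find that $\pr_1^*z$ vanishes on $\Conf_r(C)$. But $\pr_1^*z$ is not zero on $C^r$, because $\pr_1$ has a section. This contradicts Lemma \ref{lm:conf}(1).

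\emph{Non-separating case.} Let $D'=\Mb_{1,1}\times\M_{2,n+1}$ be the locus of smooth $n$-pointed curves of genus two with an unmarked elliptic tail attached, the tail being smooth or nodal. Then $\mathcal W=\U\cup D'$ is a partial compactification, and $H^1(\mathcal W,\OO)=0$ by the separating case.

The divisor $D'\subset\mathcal W$ has normal bundle $\psi^{-1}\boxtimes\psi_{n+1}^{-1}$. The positive powers of the first factor have no sections because $\deg\psi>0$ on $\Mb_{1,1}$. Those of the second have none by Lemma \ref{lm:conf}(1). The K\"unneth formula gives $H^1(D',\OO(mD'))=0$ for $m\geq 1$. Therefore $H^1(\U,\OO)=\varinjlim H^1(\mathcal W,\OO(mD'))=0$.

(2) The morphism $q$ factors as $\M_{3,n}\subset\U\to\M_3$. The claim follows from Proposition \ref{prop:forget} and Lemma \ref{lm:extension}.

(3) The space is the colimit of the finite-dimensional spaces $H^1(\Mb_3,\OO(m\Delta))$, and they inject into it by Lemma \ref{lm:extension}. By \parref{par:semicont}, it suffices to show that it is infinite-dimensional when $p=0$.

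Let $\mathcal H\subset\M_3$ be the hyperelliptic divisor. By Corollary \ref{cor:field} we have $\OO(\mathcal H)=\lambda^j$ for some $j$. So $H^0(\M_3,\OO(2\mathcal H))$ is finite-dimensional, by Lemma \ref{lm:extension}. The coarse space of $\mathcal H$ is a finite quotient of $\M_{0,8}$, hence affine of dimension five. As $p=0$, coherent sheaves on $\mathcal H$ have no higher cohomology, and $H^0(2\mathcal H,\OO(2\mathcal H))$ surjects onto $H^0(\mathcal H,\lambda^{2j})$. The latter is infinite-dimensional, because the generic stabilizer has order two and so acts trivially on $\lambda^{2j}$. We conclude by the exact sequence
\[H^0(\M_3,\OO(2\mathcal H))\to H^0(2\mathcal H,\OO(2\mathcal H))\to H^1(\M_3,\OO).\qedhere\]
\end{proof}

\section{Picard group of moduli of curves over an arbitrary base}\label{sec:pic}
In this section we deduce the main theorem, first for reduced bases and then in general. We end with the application to torsors. From now on $\U$ is a partial compactification of $\M_{g,n}$ over $\ZZ$, with $g\geq 3$, and $f:\U_S\to S$ is the projection.

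\subsection{Reduced bases}

\begin{lm}\label{lm:coeff}
Let $I$ be an abelian group.
\begin{enumerate}
\item We have $H^0(\U,\OO\otimes I)=I$.
\item If $\U$ is not exceptional, then $H^1(\U,\OO\otimes I)=0$.
\item If $\U$ is exceptional, then $H^i(\M_3,\OO\otimes I)\to H^i(\U,\OO\otimes I)$ is bijective for $i\leq 1$ and injective for $i=2$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $K$ be the cone of the map from $\ZZ$ to a \v Cech complex of $\OO_\U$. In case (3), take instead the cone of the map between compatible \v Cech complexes of $\M_3$ and $\U$. Then $K$ is a complex of torsion-free groups. Each claim says that $H^i(K\otimes I)=0$ for all $i\leq e$, where $e=0$ in (1) and $e=1$ in (2) and (3).

This holds when $I$ is a prime field, by Theorems \ref{thm:forms}, \ref{thm:H1} and \ref{thm:H1 three}. The property is stable under extensions and filtered colimits, so it holds for torsion groups and for $\QQ$-vector spaces. For torsion-free $I$ it follows from the sequence $0\to I\to I\otimes\QQ\to I\otimes\QQ/\ZZ\to 0$. Every group is an extension of a torsion-free group by a torsion group.
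\end{proof}

\mypar\label{par:constant}
By Lemma \ref{lm:coeff}(1), we have $f_*\OO=\OO_S$ for every $S$. So $f^*:\Pic(S)\to\Pic(\U_S)$ is injective. Call a line bundle $L$ on $\U_S$ \emph{constant} if it lies in the image. This happens exactly when $f_*L$ is invertible and $f^*f_*L\to L$ is an isomorphism, so constancy is local for the fpqc topology on $S$. In particular, over a field, a line bundle is trivial if it becomes trivial over the algebraic closure.

By Corollary \ref{cor:field}, the restriction of $L$ to the geometric fibre over $s\in S$ defines an element $\tau_L(s)\in\Lambda(\U)$.

\begin{lm}\label{lm:type}
The function $\tau_L$ is locally constant.
\end{lm}
\begin{proof}
We may assume that $S$ is affine and, since $\U$ is of finite presentation, of finite type over $\ZZ$. It then suffices to prove invariance under specialization, so we may take $S$ to be the spectrum of a discrete valuation ring. After twisting by a tautological bundle, $L$ is trivial on the generic fibre, by \parref{par:constant}. Now $\U_S$ is regular and its special fibre is an integral principal divisor. Hence $L$ is trivial.
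\end{proof}

\mypar\label{par:reduction}
The homomorphism $L\mapsto\tau_L$ composed with $\Phi_S$ is the projection onto $H^0(S,\Lambda(\U))$. So $\Phi_S$ is injective, and it is bijective if and only if every $L$ with $\tau_L=0$ is constant.

To prove that such an $L$ is constant we may assume that $S=\Spec A$, with $A$ of finite type over $\ZZ$. Indeed, over an affine base $L$ descends to a finitely generated subring, which is reduced if the base is. By Lemma \ref{lm:type} we can then discard the connected components on which $\tau_L\neq 0$.

\begin{prop}\label{prop:reduced}
If $S$ is reduced, then $\Phi_S$ is an isomorphism.
\end{prop}
\begin{proof}
Let $A$ and $L$ be as in \parref{par:reduction}, with $A$ reduced. As $f$ is smooth and surjective, after an \'etale cover we may assume that $f$ has a section $x$ and that $x^*L$ is trivial. Fixing a trivialization, we get for every $A$-module $Q$ an evaluation map
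\[\ev_Q:H^0(\U_A,L\otimes_AQ)\longrightarrow Q .\]

We claim that $\ev_Q$ is injective. If $Q$ is the residue field of a prime $\mathfrak p$, this holds because $L$ is trivial on the fibre and the fibre has only constant functions. Since $L$ is flat over $A$, the source of $\ev_Q$ is left exact in $Q$. So injectivity passes to submodules and extensions, and it also passes to filtered colimits. It therefore holds for $A/\mathfrak p$, then for finitely generated modules by a prime filtration, and then for all modules.

Let $K$ be the total ring of fractions of $A$, a finite product of fields. There is a section $s\in H^0(\U_A,L\otimes_AK)$ with $\ev_K(s)=1$. Its image in $H^0(\U_A,L\otimes_AK/A)$ evaluates to zero, so it vanishes by the claim. Thus $s\in H^0(\U_A,L)$. On each fibre, $s$ is a section of a trivial line bundle and is non-zero at $x$, so it vanishes nowhere. Hence $L$ is trivial.
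\end{proof}

\subsection{Arbitrary bases}
\mypar\label{par:square zero}
Let $I\subset A$ be an ideal of square zero. There is an exact sequence of \'etale sheaves $0\to\OO_\U\otimes I\to\OO^*_{\U_A}\to\OO^*_{\U_{A/I}}\to 1$. By Lemma \ref{lm:coeff}(1), the last map induces on global sections the surjection $A^*\to(A/I)^*$. So we have an exact sequence
\[0\to H^1(\U,\OO\otimes I)\to\Pic(\U_A)\to\Pic(\U_{A/I}).\]

\begin{thm}\label{thm:main}
If $\U$ is not exceptional, or if $S$ is reduced, then $\Phi_S$ is an isomorphism.
\end{thm}
\begin{proof}
By Proposition \ref{prop:reduced} we may assume that $\U$ is not exceptional. Let $A$ and $L$ be as in \parref{par:reduction}. By the same proposition, after localizing on $\Spec A$, the bundle $L$ is trivial over $A_\red$. The nilradical of $A$ is nilpotent, so $A\to A_\red$ is a composite of square-zero extensions. By \parref{par:square zero} and Lemma \ref{lm:coeff}(2), the map $\Pic(\U_A)\to\Pic(\U_{A_\red})$ is injective. Hence $L$ is trivial.
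\end{proof}

\begin{rmk}\label{rmk:low}
There is no such statement for $\M_{g,n}$ with $g\leq 2$ and $(g,n)\neq(0,3)$, even over reduced bases. Let $k$ be algebraically closed and let $S=\Spec k[t^2,t^3]$. The fractional ideal $(1+ct,t^2)$ is a line bundle $P$ on $\Spec k[c]\times S$, and its restrictions to the slices $\{c\}\times S$ are pairwise non-isomorphic. In this range $\M_{g,n,k}$ has a non-constant regular function $\varphi$, given by a cross-ratio, by the $j$-invariant, or by the affineness of the coarse space of $\M_2$. Then $(\varphi\times\mathrm{id})^*P$ is not a tensor product of line bundles pulled back from $\M_{g,n,k}$ and from $S$.
\end{rmk}

\subsection{Genus three case}
\mypar For a ring $A$ with nilradical $\nil$, set $N(A)=H^1(\M_{3,A},1+\nil\OO)$, the cohomology being \'etale.

\begin{thm}\label{thm:three}
Let $\U$ be exceptional and let $S=\Spec A$. Then
\[\Pic(\U_S)\simeq\Pic(S)\times H^0(S,\Lambda(\U))\times N(A),\]
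and $N(A)=0$ if and only if $A$ is reduced. Moreover $N(A)\simeq\nil\otimes_kH^1(\M_{3,k},\OO)$ if $A$ is an algebra over a field $k$ and either $k=\QQ$ or $\nil^2=0$.
\end{thm}
\begin{proof}
We have $\Pic(A)=\Pic(A_\red)$. So, by Proposition \ref{prop:reduced}, the composite of $\Phi_S$ with the restriction $\Pic(\U_A)\to\Pic(\U_{A_\red})$ is an isomorphism. The kernel of this restriction is therefore a complement to the image of $\Phi_S$. As in \parref{par:square zero}, the kernel is $H^1(\U_A,1+\nil\OO)$.

We claim that the pullback from $N(A)$ to this group is bijective. Both groups are kernels of maps of Picard groups, so they commute with filtered colimits of rings, and we may assume $A$ noetherian. The sheaf $1+\nil\OO$ then has a finite filtration with quotients $\OO\otimes\nil^j/\nil^{j+1}$. The property in Lemma \ref{lm:coeff}(3) says that a cone is acyclic in degrees at most one, so it is stable under extensions. This proves the claim.

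Clearly $N(A)=0$ if $A$ is reduced. Otherwise $A$ has a non-zero ideal $I$ of square zero, and $H^1(\M_3,\OO\otimes I)$ injects into $N(A)$ by \parref{par:square zero}. The group $I$ has a subgroup $J$ isomorphic to $\ZZ$ or to $\FF_\ell$ for a prime $\ell$. By Lemma \ref{lm:coeff}(1) the map $H^0(\M_3,\OO\otimes I)\to H^0(\M_3,\OO\otimes I/J)$ is onto, so $H^1(\M_3,\OO\otimes J)$ injects into $H^1(\M_3,\OO\otimes I)$. The former group is not zero, by Theorem \ref{thm:H1 three}(3) over $\QQ$ or over $\FF_\ell$.

Under the last hypotheses, the logarithm identifies $1+\nil\OO$ with $\nil\otimes_k\OO_{\M_{3,k}}$. This gives the last formula.
\end{proof}

\subsection{Torsors}

\begin{cor}\label{cor:torsors}
Let $k$ be an algebraically closed field and let $G$ be a group scheme of finite type over $k$. Every fppf $G$-torsor over $\U_k$ is trivial in each of the following cases:
\begin{enumerate}
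\item $G$ is infinitesimal.
\item $G$ is unipotent and $\U$ is not exceptional.
\item $G$ is finite and $\U=\Mb_{g,n}$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) We may assume that $k$ has positive characteristic. Let $V$ be a vector bundle on $\U_k$ whose Frobenius pullback $F^*V$ is trivial. In a global basis, the canonical connection on $F^*V$ is given by a matrix of global one-forms, which is zero by Theorem \ref{thm:forms}. So the basis is horizontal, and $V$ is trivial by Cartier descent. By iteration, $V$ is trivial whenever some $(F^e)^*V$ is.

Embed $G$ in $\GL_r$. A power of the Frobenius of $\GL_r$ kills $G$, so the vector bundle associated with a $G$-torsor is trivial by what we have just seen. The torsor is therefore the pullback of $\GL_r\to\GL_r/G$ along a morphism $\U_k\to\GL_r/G$. The target is affine and $H^0(\U_k,\OO)=k$, so this morphism is constant and the torsor is trivial.

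(2) The group $G$ has a composition series whose quotients are subgroup schemes of $\GG_a$. So we may assume that $G$ is $\GG_a$ or the kernel of an isogeny $\GG_a\to\GG_a$. The claim then follows from $H^0(\U_k,\OO)=k$ and $H^1(\U_k,\OO)=0$.

(3) The induced torsor under the \'etale group $G/G^0$ is trivial by \parref{par:FV}(a). So the structure group reduces to $G^0$, and (1) applies.
\end{proof}

\end{document}
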